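# Borel summability of nonlinear parabolic Cauchy problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lutz, Miyake and Schäfke characterised the data for which the divergent power series solution of the heat equation is Borel summable. We prove a nonlinear version of their theorem. For every fully nonlinear analytic second-order parabolic system with Hermitian symbol on a closed manifold, and every analytic datum, the Taylor series in time is Borel summable to the solution. The same holds for Ricci flow and mean curvature flow. For scalar symbols, the Borel transform at a point continues along $[0,\rho^2/4)$ whenever the datum is analytic up to distance $\rho$, measured in the metric given by the symbol. In one space variable we prove the converse: the first singularity is exactly at $\rho^2/4$, unless the datum blows up. We also obtain necessary and sufficient conditions for nonlinear equations on the circle and for linear equations with variable coefficients.

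## 1. Introduction

Let $M$ be a real-analytic manifold of dimension $n$. For $u$ with values in $\mathbb C^d$, consider
$$\partial_tu=F(t,x,u,\nabla u,\nabla^2u),\qquad u(0,\cdot)=\varphi. \tag{1}$$
Write $j^2\varphi(x)=(x,\varphi,\nabla\varphi,\nabla^2\varphi)$. Throughout, $F$ is holomorphic, in local coordinates, near the points $(0,j^2\varphi(x))$. There is a unique formal solution $\hat u=\sum u_j(x)t^j$, and it usually diverges. The basic problem is to decide from $\varphi$ whether it can be summed.

For a series $\hat f=\sum f_jt^j$ with coefficients in a Banach space, put $\mathcal B\hat f(\tau)=\sum f_j\tau^j/j!$. We call $\hat f$ *Borel summable* if $\mathcal B\hat f$ converges near $0$ and continues, with at most exponential growth, to a half-strip $\{\operatorname{dist}(\tau,\mathbb R_+)<\delta\}$. Its *Borel sum* is
$$\frac1t\int_0^\infty e^{-\tau/t}\,\mathcal B\hat f(\tau)\,d\tau,\qquad t\in D_K:=\{\operatorname{Re}(1/t)>K\}.$$
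We call $\hat f$ *1-summable* if the same holds in a sector about $\mathbb R_+$. Summability *near $z_0$* refers to the space of bounded holomorphic functions on a disc about $z_0$. Put
$$\Sigma_\varepsilon=\{|z|<\varepsilon\}\cup\{|\arg z|<\varepsilon\}\cup\{|\arg(-z)|<\varepsilon\}.$$

### Previous results

Lutz, Miyake and Schäfke [LMS] proved that for $u_t=u_{zz}$ the series is 1-summable near $0$ if and only if $\varphi$ continues to some $\Sigma_\varepsilon$ with $|\varphi|\le Ce^{C|z|^2}$. Miyake [My], Balser [B2] and Michalik [M1, M2] developed this into a theory of linear equations with constant coefficients, which in [M2] includes divergent data. Tahara and Yamazawa [TY] treated coefficients depending on $t$.

Less is known beyond these cases.

* Costin, Park and Takei [CPT] treated $u_t=a(z)u_{zz}$ for certain polynomials $a$. Hargé [H] treated Euclidean heat kernels with a potential.
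* Balser and Loday-Richaud [BL], for variable coefficients, and Remy [R], also for nonlinear equations, reduced the summability of $\hat u$ to that of $\hat u(t,0)$ and $\hat u_z(t,0)$. These series are part of the unknown solution, so this is not an explicit condition on $\varphi$.
* Łysik [Ł] treated Burgers' equation, which the Cole–Hopf transformation linearises.
* Costin and Tanveer [CT2] proved Borel summability for the Navier–Stokes equations in $\mathbb R^3$; see [RT] for related systems. They use the Fourier transform and the constant principal part. Their quasilinear results [CT1] concern expansions for large $x$, and small $t$ in special cases.

To my knowledge, no general summability theorem in terms of the datum was known for quasilinear or fully nonlinear equations, or on general manifolds. Nor was a general necessary condition on the datum known for nonlinear equations.

### New results

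Let
$$\mathsf a(x,\zeta)=\sum_{i,j}\frac{\partial F}{\partial u_{x_ix_j}}\big(0,j^2\varphi(x)\big)\,\zeta_i\zeta_j .$$
The problem is *symmetric parabolic* if this matrix is Hermitian and positive definite for real $\zeta\ne0$. It is of *Laplace type* if $\mathsf a=|\zeta|_g^2I$ for a Riemannian metric $g$, which may depend on $\varphi$. Every real scalar strictly parabolic equation is of Laplace type.

**Theorem A.** *Let $\varphi$ be analytic and (1) symmetric parabolic. Suppose that either*

*(a) $M$ is closed; or*

*(b) $M=\mathbb R^n$, $\mathsf a$ is uniformly positive definite, and $F(t,j^2\varphi(z)+(0,p))$ is holomorphic and bounded for $|t|,|\operatorname{Im}z|,|p|<r$, for some $r>0$.*

*Then $\hat u-\varphi$ is Borel summable in $C_b^2(M)$, and the Borel sum of $\hat u$ solves (1). If the problem is of Laplace type, with $g$ Euclidean in case (b), then summability holds uniformly on a complex neighbourhood of $M$.*

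No smallness of $\varphi$ is assumed.

**Corollary.** *The Ricci flow of an analytic metric on a closed manifold is, for small $t$, the Borel sum of its Taylor series at $t=0$. So is the mean curvature flow of a closed analytic submanifold of Euclidean space.*

The next result needs no assumption at infinity.

**Theorem B.** *Let $\varphi$ be analytic and (1) of Laplace type on any $M$. If the closed $g$-ball of radius $\rho$ about $x_0$ is compact, then $\mathcal B\hat u(\tau,x)$ continues holomorphically to a complex neighbourhood of $[0,\rho^2/4)\times\{x_0\}$. In particular, if $g$ is complete, the Borel transform has no singularity on $\mathbb R_+$.*

For the converse let $n=d=1$. Let $F(t,z,u,p,q)$ be holomorphic near $\{0\}\times\mathcal U$, where $\mathcal U\subset\mathbb C^4$ is open and $F_q(0,\cdot)\neq0$ on $\mathcal U$. Let $\varphi$ be a holomorphic germ at $z_0$ with $j^2\varphi(z_0)\in\mathcal U$. Define
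$$Z'(\xi)^2=F_q\big(0,j^2\varphi(Z(\xi))\big),\qquad Z(0)=z_0,\qquad J(\xi)=j^2\varphi(Z(\xi)).$$
Let $\rho\in(0,\infty]$ be maximal such that $J$ continues analytically along $(-\rho,\rho)$ with values in $\mathcal U$. Let $R\in(0,\infty]$ be maximal such that $\mathcal B\hat u(\cdot,z_0)$ and $\mathcal B\hat u_z(\cdot,z_0)$ continue along $[0,R)$. Say that $\varphi$ *blows up* if $\rho<\infty$ and $J$ has no $C^{20}$ extension $[-\rho,\rho]\to\mathcal U$.

**Theorem C.** *(i) $R\ge\rho^2/4$, with equality unless $\varphi$ blows up. Hence, if $\hat u$ is Borel summable near $z_0$, then $\varphi$ either continues along the whole trajectory $Z(\mathbb R)$ or blows up.*

*(ii) If $J$ continues to a strip about $\mathbb R$ with values in a compact subset of $\mathcal U$, then $\hat u$ is Borel summable near $z_0$. If it so continues to some $\Sigma_\varepsilon$, then $\hat u$ is 1-summable near $z_0$.*

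Other directions $\vartheta$ are covered by replacing $F$ with $e^{i\vartheta}F(e^{i\vartheta}t,\cdot)$. In two settings we obtain an equivalence with no blow-up alternative.

**Theorem D.** *Let $M$ be a circle, $d=1$, $\varphi\in C^\infty(M)$ and $F_q(0,j^2\varphi)>0$. Let $u$ be the solution of (1), and fix any point $x_0$. Then $u(\cdot,x_0)$ and $u_x(\cdot,x_0)$ are the Borel sums of their Taylor series at $t=0$ if and only if $\varphi$ is analytic on the whole circle.*

**Theorem E.** *Consider $u_t=au_{zz}+bu_z+cu+f$, with coefficients holomorphic on $\{|t|<r\}\times\Sigma_r$ and $\varphi$ holomorphic at $0$. Assume*
$$a(0,z)=1,\quad |a|\le C,\quad |b|\le C(1+|z|),\quad |c|\le C(1+|z|)^2,\quad |f|\le Ce^{C|z|^2}.$$
*Then $\hat u$ is 1-summable near $0$ if and only if $\varphi$ continues to some $\Sigma_\varepsilon$ with $|\varphi|\le C'e^{C'|z|^2}$.*

The normalisation $a(0,z)=1$ amounts to using $\xi$ as coordinate.

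**Scope.** The blow-up alternative in Theorem C is needed: $\varphi=-6(z-1)^{-2}$ is a stationary solution of $u_t=u_{zz}+u^2$, so $\rho=1$ and $R=\infty$ at $z_0=0$. The number 20 is not optimised. In Theorem A the half-strip cannot be replaced by a sector: by [LMS], 1-summability for the periodic heat equation forces $\varphi$ to be entire. We prove the converse only in one space variable.

**Example.** The Ricci flow series can really diverge. For metrics $e^{u(t,x)}(dx^2+dy^2)$ on the torus, the flow is $u_t=e^{-u}u_{xx}$. Take $\varphi=(2-\cos x)^{45/2}$, $z_0=0$ and $\vartheta=\pi$. The trajectory runs along the imaginary axis and reaches the branch points without blow-up. By Theorem C, the Borel transform is singular at $-\rho^2/4$, where $\rho=\int_0^{\operatorname{arcosh}2}e^{\varphi(iy)/2}dy$.

**Method.** Along the segment from $0$ to a complex time $t$, the dissipation has size $\operatorname{Re}t$. The nonlinear change of the principal part contributes $O(|t|^2)$. So the equation stays parabolic for $\operatorname{Re}t>K|t|^2$. This region is exactly the disc $D_K$ needed for Borel summation. For the converse we pass to a wave equation, as in [LMS, M2]. We show that the transformed product gains a derivative, so that even a fully nonlinear equation becomes semilinear.

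## 2. Two preliminary lemmas

Constants $C$ may change from line to line. Put $w=u-\varphi$ and $\mathcal F(t,w)=F(t,j^2(\varphi+w))$. For the formal solution $\hat w=\sum_{j\ge1}w_jt^j$, set
$$S_N=\sum_{j=1}^Nw_jt^j,\qquad E_N=\partial_tS_N-\mathcal F(t,S_N).$$
The first lemma is a form of the classical Gevrey estimate.

**Lemma 1.** *Suppose $F(t,j^2\varphi(z)+(0,p))$ is holomorphic and bounded by $C_0$ on a polydisc of radius $r\le1$ about $0$. There are $C,\varepsilon>0$, depending only on $C_0,r,n,d$, such that for $\max|z_i|<r/2$, $N\ge1$ and $|t|\le\varepsilon/N$,*
$$|w_j|\le C^jj!,\quad |S_N|\le C|t|,\quad |\partial_tS_N-w_1|\le CN|t|,\quad |E_N|\le(CN|t|)^N.$$

*Proof.* The Nagumo norms $\|f\|_k=\sup|f(z)|(r-\max|z_i|)^k$ decrease in $k$. They satisfy $\|fh\|_{k+l}\le\|f\|_k\|h\|_l$ and $\|\partial_if\|_{k+1}\le e(k+1)\|f\|_k$.

Let $j!\,y_j$ be the largest $\|\cdot\|_{2j}$-norm of a component of $(w_j,\nabla w_j,\nabla^2w_j)$, and let $L$ be the number of components. Put $y=\sum y_jt^j$ and $\Phi(t,y)=C_0(1-t/r)^{-1}(1-y/r)^{-L}$. Write $[t^j]$ for the coefficient of $t^j$. Since $\prod j_i!\le(\sum j_i)!$, the equation gives
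$$(j+1)\|w_{j+1}\|_{2j}\le j!\,[t^j]\Phi(t,y),\qquad\text{hence}\qquad y_{j+1}\le4e^2[t^j]\Phi(t,y).$$
So $y$ is majorised by the convergent solution of $Y=4e^2t\,\Phi(t,Y)$. This proves the first bound.

The next two follow from $j!\le N^{j-1}$ for $j\le N$. Thus $E_N$ is bounded on $|t|\le\varepsilon/N$, uniformly in $N$. It vanishes to order $N$ at $0$, so Schwarz's lemma gives the last bound. ∎

Nevanlinna's theorem [So] states that a holomorphic function $f$ is the Borel sum of $\hat f$ on some $D_K$ if and only if, on some $D_K$,
$$\Big\|f(t)-\sum_{j<N}f_jt^j\Big\|\le(CN|t|)^N\qquad(N\ge1). \tag{2}$$
It holds for Banach-valued functions, with the same proof.

**Lemma 2.** *Let $f$ be bounded and holomorphic on $D_K$. Suppose that for each $N\ge 1$ there is a holomorphic $h_N$ on $|t|<\varepsilon/N$ with $\|h_N\|\le C$, and with $\|f-h_N\|\le(CN|t|)^N$ where both are defined. Then $f$ is the Borel sum of its asymptotic series.*

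*Proof.* The Taylor coefficients $f_j$, $j<N$, of $h_N$ are determined by $f$, and $\|f_j\|\le C(N/\varepsilon)^j$. For $|t|\le\varepsilon/2N$, the Taylor remainder of $h_N$ is at most $2C(N|t|/\varepsilon)^N$. For $|t|\ge\varepsilon/2N$, the function $f$ and each $f_jt^j$ are bounded by $C(2N|t|/\varepsilon)^N$. So (2) holds in both cases. ∎

We will also use the following consequence of the identity theorem. If all coefficients of a series lie in a closed subspace, then so do all values of the continuation of its Borel transform.

## 3. Solving the equation in the disc $D_K$

Let $A\ge1$ be self-adjoint in a Hilbert space $X_0$, and let $X_k=D(A^{k/2})$. Let $G$ be holomorphic near $(0,0)\in\mathbb C\times X_2$, with values in $X_0$. Consider
$$w'=\mathcal F(t,w):=-Aw+G(t,w),\qquad w(0)=0. \tag{3}$$
Define $w_j,S_N,E_N$ as before, for as long as the $w_j$ lie in $X_2$. We write $\kappa=\operatorname{Re}(1/t)=\operatorname{Re}t/|t|^2$.

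**Proposition 3.** *Assume that $w_1,w_2\in X_2$ and $D_wG(0,0)=L_1+L_2$, where $L_1:X_2\to X_1$ is bounded and $\|L_2\|_{X_2\to X_0}\le\eta$. For $K$ large, (3) has a holomorphic solution with $\|w(t)\|_{X_2}\le C|t|$ on*
$$D=\{t\in D_K:\ \operatorname{Re}t>8\eta|t|\}.$$
*Suppose also that $N\ge2$, $w_1,\dots,w_N\in X_2$, $t\in D$, and $\|(S_N-S_2)'\|_{X_2}\le1$ on $|t'|\le|t|$. Then*
$$\|w(t)-S_N(t)\|_{X_2}\le C\sup_{|t'|\le|t|}\|E_N'(t')\|_{X_0}. \tag{4}$$
*The constants $K,C$ depend only on bounds for $G,L_1,w_1,w_2$.*

*Proof.* Let $Y_k=\{W\in H^1(0,1;X_k):W(0)=0\}$, with norm $\|\partial_\sigma W\|_{L^2(0,1;X_k)}$. This norm dominates the supremum norm. The operator
$$T_tf(\sigma)=t\int_0^\sigma e^{-(\sigma-\sigma')tA}f(\sigma')\,d\sigma'$$
commutes with $\partial_\sigma$ on $Y_0$. For $\alpha\ge1$, the $L^1(0,1)$ norm of $te^{-\sigma t\alpha}$ is at most $|t|\min(1,(\alpha\operatorname{Re}t)^{-1})$. The spectral theorem and Young's inequality give
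$$\|T_t\|_{Y_0\to Y_2}\le\frac{|t|}{\operatorname{Re}t}=\frac1{\kappa|t|},\qquad\|T_t\|_{Y_1\to Y_2}\le\frac{|t|}{\sqrt{\operatorname{Re}t}}=\kappa^{-1/2}. \tag{5}$$

We seek $w(\sigma t)=S_2(\sigma t)+W(\sigma)$. The equation becomes $W=T_t\mathcal N_t(W)$, where
$$\mathcal N_t(W)(\sigma)=G\big(\sigma t,S_2(\sigma t)+W(\sigma)\big)-(S_2'+AS_2)(\sigma t).$$
Since $\mathcal N_t(0)=-E_2(\sigma t)$ has $Y_0$-norm $O(|t|^2)$, we have $\|T_t\mathcal N_t(0)\|_{Y_2}\le C|t|/\kappa$.

On the ball $\|W\|_{Y_2}\le|t|$, the derivative of $\mathcal N_t$ is $L_1+L_2+\Theta$, where
$$\Theta(\sigma)=D_wG\big(\sigma t,S_2(\sigma t)+W(\sigma)\big)-D_wG(0,0).$$
Here $\Theta(0)=0$ and $\|\partial_\sigma\Theta\|_{L^2}\le C|t|$, so $\|\Theta\|_{Y_2\to Y_0}\le C|t|$. By (5), the Lipschitz constant of $T_t\mathcal N_t$ on the ball is at most
$$C\kappa^{-1/2}+\frac{\eta|t|}{\operatorname{Re}t}+C\kappa^{-1}\le\frac12$$
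for $t\in D$ and $K$ large. So $T_t\mathcal N_t$ maps the ball into itself and has a fixed point $W_t$.

The operator $T_t$ is holomorphic in $t$, because it is locally bounded and is holomorphic on the dense set of vectors with bounded spectral support. Hence the Picard iterates starting from $0$ are holomorphic in $t$. By induction they satisfy $W_{\sigma t}(\sigma')=W_t(\sigma\sigma')$. Both properties pass to the limit. Thus $w(t)=S_2(t)+W_t(1)$ is a holomorphic solution.

Finally, $W^N(\sigma)=(S_N-S_2)(\sigma t)$ lies in the ball and satisfies $W^N=T_t\mathcal N_t(W^N)+T_t[E_N(\sigma t)]$. Therefore
$$\|W_t-W^N\|_{Y_2}\le\frac2{\kappa|t|}\,\|E_N(\sigma t)\|_{Y_0},$$
which gives (4). ∎

## 4. Proof of Theorem A and the Corollary

We choose $A$ with principal symbol $\mathsf a$ and put $G=\mathcal F+Aw$. Then $D_wG(0,0)$ is a first-order operator, so we can take $\eta=0$.

Lemma 1 holds uniformly on a complex neighbourhood of $M$, and hence in all the norms below. Once Proposition 3 applies, (4) and Cauchy's inequality give
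$$\|w-S_{N+1}\|_{X_2}\le(CN|t|)^N\qquad(t\in D_K,\ |t|\le\varepsilon/N),$$
with a smaller $\varepsilon$. By Lemma 2, $w$ is the Borel sum of $\hat w$ in $X_2$. It remains to choose the spaces. Fix an integer $m>n+1$.

**Closed $M$.** Let $A$ be the divergence-form self-adjoint operator with symbol $\mathsf a$, plus a large constant. By Gårding's inequality and elliptic regularity, $A\ge1$ and $D(A^{k/2})=H^k(M)$ in $L^2$. Take $X_k=H^{m+k}(M)$, normed by powers of $A$. Since $H^m$ is an algebra, $G$ is holomorphic.

**Closed $M$, Laplace type.** Take $A=1-\Delta_g$. We use Boutet de Monvel's theorem ([BdM]; see [St] and [Z, Theorem 7.1] for proofs). For small $r$, the operator $e^{-r\sqrt{-\Delta_g}}$, followed by analytic continuation, is an isomorphism from $H^s(M)$ onto the holomorphic functions on the Grauert tube $M_r$ with boundary values in $H^{s+(n-1)/4}(\partial M_r)$. These are the holomorphic functions in $H^{s+(n+1)/4}(M_r)$.

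Take $X_k=e^{-r\sqrt{-\Delta_g}}H^{m+k}(M)$, with the transported norm. Then $A$ is self-adjoint in $X_0$, and $X_0$ is a Banach algebra. Vector fields holomorphic near $\overline{M_r}$ map $X_{k+1}$ to $X_k$.

By the Morrey–Grauert embedding theorem, finitely many analytic vector fields $V_i$ span $TM$. Write $G$ as a power series in $t,w,V_iw,V_iV_jw$. For $r$ small, its coefficients are holomorphic on a fixed larger tube and grow at most geometrically. So $G:\mathbb C\times X_2\to X_0$ is holomorphic near $0$, and $D_wG(0,0)$ maps $X_2$ to $X_1$.

**The case $\mathbb R^n$.** Choose $A$ as in the first case, with $X_k=H^{m+k}(\mathbb R^n)$. Let $\chi_p=\chi(\cdot-p)$, $p\in\mathbb Z^n$, be a smooth compactly supported partition of unity. We run the proof of Proposition 3 in the uniformly local norms $\sup_p\|\chi_pW\|_{Y_k}$. The estimates on $G$ are local, so we only need (5) in these norms, up to constants.

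Let $\psi$ be a mollification of $\min(|x-q|,|p-q|)$. Then $e^\psi Ae^{-\psi}=A+L_\psi$, where $L_\psi:X_2\to X_1$ is bounded uniformly in $p,q$. By (5), for $\kappa$ large,
$$e^\psi T_te^{-\psi}=(I+T_tL_\psi)^{-1}T_t$$
obeys (5) up to a factor $2$. So $\chi_pT_t\chi_q$ obeys (5) up to a factor $Ce^{-|p-q|}$. Summing over $q$ gives the required bounds. Holomorphy in $t$ persists, because a uniformly bounded family of holomorphic functions is holomorphic in the supremum norm.

If $g$ is Euclidean, this argument applies on every translate $\mathbb R^n+iy$ with $|y|$ small, with uniform constants. So $\hat w$ is Borel summable in the space of bounded functions on a strip. Its coefficients lie in the closed subspace of holomorphic functions, so it is summable in that subspace. ∎

**Proof of the Corollary.** The Ricci–DeTurck flow [De] with background metric $g_0$ is of Laplace type, with $g=g_0$. By analytic embedding, $S^2T^*M$ is a summand of a trivial analytic bundle. On the complementary summand add the heat equation of an analytic connection, with zero datum. Theorem A then shows that the Ricci–DeTurck solution $\tilde g$ is a Borel sum, uniformly on a tube.

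The Ricci flow is $g=\Phi_t^*\tilde g$. Here $\partial_t\Phi=-V(t,\Phi)$, $\Phi_0=\mathrm{id}$, and the DeTurck field $V$ is a holomorphic function of $(x,\tilde g,\nabla\tilde g)$. Solving this ordinary differential equation along rays defines $g$ holomorphically on the product of some $D_K$ and a smaller tube.

Apply the same construction to the $N$-th partial sum of $\tilde g$. This gives tensors $h_N$ that are holomorphic and uniformly bounded on $|t|<\varepsilon/N$. The inequalities of Cauchy and Gronwall give $|g-h_N|\le(CN|t|)^N$, so Lemma 2 applies.

For mean curvature flow, apply the same argument to $\partial_t\tilde f=\tilde g^{ij}\nabla^0_i\nabla^0_j\tilde f$ and $f=\tilde f\circ\Phi_t$. Here $\tilde g$ is the metric induced by the immersion $\tilde f$, and $\nabla^0$ is the initial Levi-Civita connection. ∎

## 5. Proof of Theorem B

We first turn exponential accuracy of the truncated series into continuation of the Borel transform. The argument is of Cauchy–Heine type [B1]. In this lemma the variable is $\lambda=1/t$, and values lie in a Banach space.

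**Lemma 4.** *Let $\hat f=\sum_{j\ge1}f_jt^j$ with $\|f_j\|\le Ce^{-j}(j/\varepsilon)^j$, and put $S(\lambda)=\sum_{j\le\varepsilon|\lambda|}f_j\lambda^{-j}$. Let $0<\theta<\pi/2$ and $0<R\cos\theta\le\varepsilon$. Let $f$ be bounded and holomorphic near $\Gamma=\{|\arg\lambda|\le\theta,\ |\lambda|\ge\lambda_0\}$. Suppose that*
$$\|f(\lambda)-S(\lambda)\|\le Ce^{-R\operatorname{Re}\lambda} \tag{6}$$
*on the two boundary rays. Then $\mathcal B\hat f$ continues to a neighbourhood of $[0,R)$.*

*Suppose in addition that $f$ is holomorphic and $O(1/|\lambda|)$ on $\operatorname{Re}\lambda\ge K$, and that (6) holds there for $|\arg\lambda|\ge\theta$. Then*
$$\mathcal B\hat f(\tau)=\frac1{2\pi i}\int_{K-i\infty}^{K+i\infty}e^{\lambda\tau}f(\lambda)\frac{d\lambda}\lambda\qquad(0\le\tau<R). \tag{7}$$

*Proof.* The function $S$ is asymptotic to $\hat f$ in all directions, since
$$\sum_{k\le j\le\varepsilon|\lambda|}\|f_j\||\lambda|^{-j}\le C|\varepsilon\lambda|^{-k}\sum_j e^{-j}j^k.$$
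By (6) and the Phragmén–Lindelöf principle, $f$ is asymptotic to $\hat f$ in $\Gamma$.

Define $\tilde f=f$ on $\Gamma$, $\tilde f=0$ on $|\lambda|<\lambda_0$, and $\tilde f=S$ elsewhere. It is piecewise holomorphic. It jumps across the circle $|\lambda|=\lambda_0$, the two rays, and the arcs $|\lambda|=j/\varepsilon$ outside $\Gamma$. All jumps are $O(e^{-R|\lambda|\cos\theta})$.

Let $\nu$ be the measure on these curves given by the suitably oriented jump times $d\lambda/(2\pi i\lambda)$. Cauchy's theorem on each piece gives, for entire $h$ and large $\Lambda\notin\varepsilon^{-1}\mathbb N$,
$$\frac1{2\pi i}\oint_{|\lambda|=\Lambda}h\tilde f\,\frac{d\lambda}\lambda=\int_{|\lambda|<\Lambda}h\,d\nu. \tag{8}$$
Taking $h=\lambda^k$ and $\Lambda\to\infty$ gives $f_k=\int\lambda^kd\nu$. Hence $\mathcal B\hat f(\tau)=\int e^{\lambda\tau}d\nu$ for small $\tau$.

Outside a compact set, $\nu$ is supported in $|\arg\lambda|\ge\theta$. So this integral is holomorphic on each disc $|\tau-\tau_0|<(R-\tau_0)\cos\theta$ with $0\le\tau_0<R$. This proves the first claim.

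For the second, take $h=e^{\lambda\tau}$ in (8). The arc in $\operatorname{Re}\lambda\le K$ contributes $O(1/\Lambda)$. On the remaining arc, replacing $\tilde f$ by $f$ changes the integral by at most
$$C\int_{-\pi/2}^{\pi/2}e^{-(R-\tau)\Lambda\cos\vartheta}d\vartheta,$$
which tends to $0$. Deforming that arc to its chord gives (7). ∎

**Step 1: a family of global problems.** Let $\mathcal O\Subset M$ be an open neighbourhood of the closed ball. In a chart about $x_0$, choose a smooth cutoff $\chi_0$ equal to $1$ near $x_0$. For small $y\in\mathbb R^n$, pull the equation back by $z=x+i\chi_0(x)y$, expressing $\partial_z$ through $\partial_x$ by the chain rule.

This gives an equation $\partial_tw=\mathcal F^y(t,w)$, smooth in $x$, with symbol $|\zeta|_g^2I+O(|y||\zeta|^2)$. Its $w_j,S_N,E_N$ are the original ones evaluated at $z(x)$. By Lemma 1, there is $\varepsilon>0$, independent of $y$, such that on $\mathcal O$, with $N=\lfloor\varepsilon/|t|\rfloor$ and $t$ small,
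$$|w_j|\le e^{-j}(j/\varepsilon)^j,\quad\|S_N(t')\|_{C^3}\le C|t|,\quad|E_N(t')|\le Ce^{-\varepsilon/|t|}\qquad(|t'|\le|t|).$$

Embed a neighbourhood of $\overline{\mathcal O}$ isometrically in a closed smooth Riemannian manifold, for instance by doubling. Let $\chi_1$ be a cutoff supported in that neighbourhood and equal to $1$ on $\mathcal O$. Apply Proposition 3 with $X_k=H^{m+k}$ and
$$A=1-\Delta_g,\qquad G=w+\chi_1\big(\mathcal F^y(t,w)-\Delta_gw\big),\qquad\eta=C|y|.$$
We obtain $w=w^y$, which solves $\partial_tw=\mathcal F^y(t,w)$ on $\mathcal O$ and satisfies $\|w(t)\|_{C^3}\le C|t|$.

**Step 2: a Gaussian estimate.** We use Davies' exponential weights [Da]. Fix $\theta<\pi/2$ with $\rho^2\cos\theta\le2\varepsilon$. Let $t\in D$ with $|\arg t|\ge\theta$. Choose $\chi\in C_c^\infty(\mathcal O)$ equal to $1$ near the ball, and put
$$v(\sigma)=\chi\cdot(w-S_N)(\sigma t),\qquad\psi(x)=\tfrac12\rho\kappa\,\big(\rho-d_g(x,x_0)\big)_+ .$$
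Subtracting the equations for $w$ and $S_N$ gives
$$\partial_\sigma v=t\big(\Delta_gv+\operatorname{div}(a\nabla v)+b\nabla v+cv+f\big),\qquad v(0)=0.$$
Here $|a|\le C(|t|+|y|)$, and $b,c$ are bounded, by the $C^3$ bounds. The source $f$ is $-\chi E_N$ plus bounded terms supported where $\psi=0$. Since $\psi\le\rho^2\kappa/2\le\varepsilon/|t|$, the function $e^\psi f$ is bounded.

Put $\beta=C(\kappa^{-1}+|y||t|/\operatorname{Re}t)$, so that $|a||t|\le\beta\operatorname{Re}t$, and assume $\beta\le1/2$. Let $X=\|e^\psi v\|_{L^2}$ and $Y=\|e^\psi\nabla v\|_{L^2}$. Integration by parts, with $2|\nabla\psi|\le\rho\kappa$, gives
$$\tfrac12(X^2)'\le-(1-\beta)(\operatorname{Re}t)\,Y^2+|t|\big((1+\beta)\rho\kappa+C\big)XY+CX^2+CX.$$
Maximising over $Y$, we obtain $\frac12(X^2)'\le\gamma X^2+CX$, where
$$\gamma=\frac{((1+\beta)\rho\kappa+C)^2}{4(1-\beta)\kappa}+C\le\Big(\frac{\rho^2}4+C\beta\Big)\kappa+C.$$
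Hence $X(1)\le Ce^\gamma$. On the ball $B_\delta$ of radius $\delta$ about $x_0$, we have $\psi\ge\rho(\rho-\delta)\kappa/2$. Therefore
$$\|(w-S_N)(t)\|_{L^2(B_\delta)}\le C\exp\Big[-\Big(\frac{\rho^2}4-C\beta-\frac{\rho\delta}2\Big)\kappa\Big]. \tag{9}$$

**Step 3: continuation.** Fix $0<R<\rho^2/4$. For $\delta,\delta'$ small, (9) gives (6) on the rays $\arg t=\pm\theta$, for small $|t|$ and uniformly in $|y|<\delta'$.

Apply Lemma 4 in the space of bounded families $(f_y)_{|y|<\delta'}$ in $L^2(B_\delta)$. The coefficients lie in the closed subspace of families $h(\cdot+iy)$ with $h$ holomorphic. On this subspace the norm controls local suprema of $h$. So the continuation is jointly holomorphic in $(\tau,z)$. This proves Theorem B. ∎

**Remark 5.** For $y=0$ we have $\beta=C/\kappa$. So for $K$ large, (6) holds throughout $D_K\cap\{|\arg t|\ge\theta\}$, and (7) holds in $L^2(B_\delta)$. This applies to any holomorphic solution on $D_K$ with $\|w(t)\|_{C^3(\mathcal O)}\le C|t|$.

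## 6. Proof of Theorems C and D

Put $c=Z'$, so that $\partial_z=c^{-1}\partial_\xi$. In the coordinate $\xi$ the problem becomes
$$\partial_tw=F\Big(t,\;J+\big(0,\,w,\,c^{-1}w_\xi,\,c^{-1}(c^{-1}w_\xi)_\xi\big)\Big),\qquad w(0)=0. \tag{10}$$
Since $c^2=F_q(0,J)$, this is of Laplace type with $g=d\xi^2$. Theorem B on $(-\rho,\rho)$ gives $R\ge\rho^2/4$.

In Theorem C(ii), the functions $c,1/c,c'$ are bounded on a smaller strip, so Theorem A(b) applies. In the case of $\Sigma_\varepsilon$, it applies with uniform constants after each rotation $(t,\xi)\mapsto(e^{2i\vartheta}t,e^{i\vartheta}\xi)$ with $|\vartheta|<\varepsilon/2$. This proves C(ii). We turn to the converse.

### 6.1. Laplace solutions

Call a $C^{20}$ map $J=(Z,J_0,J_1,J_2):[-\ell,\ell]\to\mathcal U$ *admissible* if $c=Z'$ satisfies
$$c^2=F_q(0,J),\qquad J_0'=cJ_1,\qquad J_1'=cJ_2.$$
A *Laplace solution* is a function $u=J_0+w$, with $w$ solving (10), of the form
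$$u(t,\xi)=\frac1t\int_0^\infty e^{-\tau/t}B(\tau,\xi)\,d\tau,\qquad B\in C^7\big([0,\infty);C^2[-\ell,\ell]\big),$$
where $B$ and these derivatives grow at most exponentially.

**Lemma 6.** *Every admissible $J$ has a Laplace solution. If $J$ is analytic on $(-\ell,\ell)$, the solution can be chosen so that $B(\cdot,0)$ and $B_\xi(\cdot,0)$ agree on $[0,\ell^2/4)$ with the continuations of $\mathcal B\hat u$ and $\partial_\xi\mathcal B\hat u$ at $\xi=0$.*

*Proof.* Extend $J$ in $C^{20}$ to a slightly larger interval, and extend $c$ as $F_q(0,J)^{1/2}$. Cut off (10) as in Step 1 above, with $y=0$, to get a problem on a long circle. Its coefficients are $C^{19}$ in $\xi$, and by induction $w_j\in C^{22-2j}$ for $1\le j\le9$.

Proposition 3 with $X_k=H^{2+k}$ gives a solution with $\|w-S_9\|_{H^4}\le C|t|^8$. Let $B-J_0$ be the integral in (7), with $f=w$. The part $S_9$ contributes a polynomial. The remaining integrand is $O(e^{K\tau}|\lambda|^{-9})$, so it can be differentiated seven times in $\tau$. Laplace inversion shows that $u$ is a Laplace solution. The last assertion follows from Remark 5. ∎

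### 6.2. A product that gains a derivative

Define a linear map by
$$\mathcal V(t^j)=e_j(s):=\frac{j!}{(2j)!}\,s^{2j},$$
and define a commutative product of even polynomials by $e_i\star e_j=e_{i+j}$. Then
$$\mathcal V(fh)=\mathcal Vf\star\mathcal Vh,\qquad\mathcal V(\partial_tf)=\partial_s^2\mathcal Vf,\qquad\mathcal V(t\partial_tf)=\tfrac12s\partial_s\mathcal Vf. \tag{11}$$
In particular, $\partial_s^2$ is a derivation of $\star$. Evaluating beta integrals on monomials gives
$$\mathcal Vf(s)=f_0+\frac{s^2}2\int_0^1(\mathcal Bf)'\Big(\frac{s^2(1-r^2)}4\Big)dr,\qquad\mathcal Bf\Big(\frac{s^2}4\Big)=\frac2\pi\int_0^{\pi/2}\mathcal Vf(s\sin\phi)\,d\phi, \tag{12}$$
$$(\mathcal Vf\star h)(s)=f_0h(s)+\frac s2\int_0^s(\mathcal Bf)'\Big(\frac{s^2-r^2}4\Big)h(r)\,dr. \tag{13}$$
Combining these, for even polynomials $f,h$ in $s$,
$$(f\star h)(s)=f(0)h(s)+\frac{2s}\pi\int_0^{\pi/2}\!\!\int_0^{\pi/2}f'(s\cos\theta\sin\phi)\,h(s\sin\theta)\sin\phi\,d\phi\,d\theta. \tag{14}$$

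Fix $\rho>0$. Let $\|\cdot\|_k$ denote the $C^k$ norm on $[-l,l]$, where $l\le\rho$. The constants below depend only on $\rho$.

**Lemma 7.** *If $k\ge2$ and $f_1,\dots,f_k$ are even polynomials vanishing at $0$, then*
$$\|f_1\star\dots\star f_k\|_5\le\frac{C^k}{k!}\prod_i\|f_i\|_4.$$

*Proof.* By (14), $\|f\star h\|_j\le C\|f\|_{j+1}\|h\|_j$ for $j=0,1$. Using commutativity and $(f\star h)''=f''\star h+f\star h''$, we get
$$\|f\star h\|_2\le C\|f\|_2\|h\|_2.$$
The operator $h\mapsto e_1\star h=\frac s2\int_0^sh$ gains one derivative. If $f(0)=0$, one checks on monomials that
$$f=e_1\star f^\flat,\qquad f^\flat(s)=\int_0^1f''(\sqrt r\,s)\,dr,\qquad\|f^\flat\|_2\le\|f\|_4.$$
For $k=2$, the claim now follows from
$$(f_1\star f_2)''=e_1\star(f_1''\star f_2^\flat+f_1^\flat\star f_2'').$$
For $k\ge3$, write the product as $e_1\star e_1\star e_1\star(e_{k-3}\star f_1^\flat\star\dots\star f_k^\flat)$ and use $\|e_j\|_2\le C^{j+1}/j!$. ∎

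Let $T=\{(\xi,s):\xi\ge0,\ \xi+|s|\le\rho\}$. Let $\mathcal C^k$ be the space of functions on $T$, even in $s$, whose $s$-derivatives of order at most $k$ extend continuously to $T$. Polynomials are dense in it, by dilation about an interior point of the axis and mollification. So Lemma 7 extends to $f_i\in\mathcal C^4$ vanishing at $s=0$. The product lies in $\mathcal C^5$, and the estimate holds on each slice $\xi=\text{const}$.

For a Laplace integral $f=t^{-1}\int_0^\infty e^{-\tau/t}B\,d\tau$, define $\mathcal Vf$ by the first formula in (12), with $\mathcal Bf=B$ and $f_0=B(0)$. The rules (11) remain true when $B$ is $C^3$ with exponentially bounded derivatives. Indeed, multiplication and $\partial_t$ act on $B$ by $(B_1*B_2)'$ and $(\tau B')'$, just as for polynomials, and polynomials are dense on compact intervals.

A product of $k$ such functions vanishing at $t=0$ has $|B'|\le C^k\tau^{k-1}e^{K\tau}/(k-1)!$. So $\mathcal V$ can be applied term by term to convergent power series in such functions.

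### 6.3. Propagation of analyticity

**Proposition 8.** *Let $u$ be a Laplace solution for an admissible $J$ on $[-\ell,\ell]$. Suppose that the restrictions of $B(\cdot,0)$ and $B_\xi(\cdot,0)$ to $[0,\ell^2/4]$ extend holomorphically to a neighbourhood of that segment. Then $J$ extends holomorphically near each point $\pm\rho$ with $0<\rho\le\ell$.*

*Proof.* By symmetry it suffices to treat $+\rho$.

*A semilinear wave system.* Since $F_q\neq0$, we can solve $v=F(t,z,u,p,q)$ near each $(0,J(\xi))$ as $q=H(t,z,u,p,v)$. By compactness, these local inverses exist on neighbourhoods of uniform size, and they agree for nearby $\xi$. At each $\xi$ we use the corresponding branch. For small $t$,
$$u_{zz}=H(t,Z,u,u_z,u_t). \tag{15}$$

Put $U=\mathcal Vu$ and $P=U_\xi/Z'=\mathcal V(u_z)$. Let $u_0,p_0,v_0,p_1$ be the values of $U,P,U_{ss},P_{ss}$ at $s=0$, and let $b=(0,Z,u_0,p_0,v_0)$. Expand $H$ at $b$ in the variables $(t,u,p,v)$, and apply $\mathcal V$ to (15). With all powers taken with respect to $\star$,
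$$\mathcal V(u_{zz})=\sum_{\alpha\in\mathbb N^4}\frac{\partial^\alpha H(b)}{\alpha!}\,e_1^{\alpha_0}\star(U-u_0)^{\alpha_1}\star(P-p_0)^{\alpha_2}\star(U_{ss}-v_0)^{\alpha_3}.$$
Write the right side as $H_v(b)U_{ss}+\mathcal R$.

We have $Z'^2=1/H_v(b)$. The $z$-derivatives of $u_0,p_0,v_0$ are $p_0,H(b),p_1$. Differentiating gives
$$Z''=\mathcal S:=\tfrac12\Big[\big(\partial_z+p_0\partial_u+H(b)\partial_p+p_1\partial_v\big)\frac1{H_v}\Big](b). \tag{16}$$
Since $U_{\xi\xi}=Z'^2\,\mathcal V(u_{zz})+Z''P$, we also obtain
$$U_{\xi\xi}-U_{ss}=\mathcal Q:=Z'^2\mathcal R+\mathcal SP. \tag{17}$$

*The integral equation.* Let $\mathcal E$ be the Banach space of pairs $\mathbf X=(Z,U)$ with
$$Z\in C^1[0,\rho],\qquad U\in\mathcal C^6,\qquad U_\xi\in\mathcal C^5.$$
Our solution is an element $\mathbf X_1$ of $\mathcal E$.

The formulas above define a holomorphic map $\mathcal M=(\mathcal S,\mathcal Q)$ from a neighbourhood of $\mathbf X_1$ to $C[0,\rho]\times\mathcal C^5$. To see this, note that the coefficients $\partial^\alpha H(b)/\alpha!$ depend holomorphically on $\mathbf X$ and are bounded by $C^{|\alpha|+1}$. By Lemma 7, the terms with $|\alpha|\ge2$ converge locally uniformly in $\mathcal C^5$. Among the remaining terms, only $H_v(b)U_{ss}$ can fail to lie in $\mathcal C^5$, and it was removed from $\mathcal R$.

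By d'Alembert's formula, (16) and (17) give $\mathbf X=\mathbf X^{\rm free}+\mathcal K\mathcal M(\mathbf X)$. Here $\mathbf X^{\rm free}$ solves the homogeneous equations with the same Cauchy data at $\xi=0$, and
$$\mathcal K(\mathcal S,\mathcal Q)=\Big(\int_0^\xi(\xi-\xi')\,\mathcal S\,d\xi',\ \ \frac12\int_0^\xi\!\int_{s-\xi+\xi'}^{s+\xi-\xi'}\mathcal Q\,ds'\,d\xi'\Big).$$
The operator $\mathcal K$ maps $C[0,\rho]\times\mathcal C^5$ boundedly to $\mathcal E$.

Let $\|\cdot\|_{[\xi]}$ be the $\mathcal E$-norm restricted to $\xi'\le\xi$. Since $\mathcal M$ acts slice by slice,
$$\|\mathcal K\,D\mathcal M(\mathbf X_1)\mathbf Y\|_{[\xi]}\le C\int_0^\xi\|\mathbf Y\|_{[\xi']}\,d\xi'.$$
So the Neumann series converges, and $I-\mathcal K\,D\mathcal M(\mathbf X_1)$ is invertible.

*A scaling parameter.* We now use the parameter trick (compare [A]). For $\mu\in\mathbb C$ near $1$, define $\mathcal M_\mu$ by replacing $H$ with $H(\mu^2t,z,u,p,\mu^{-2}v)$. Define $\mathbf X_\mu^{\rm free}$ from the Cauchy data
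$$Z(0),\qquad\mu Z'(0),\qquad U(0,\mu s),\qquad\mu U_\xi(0,\mu s).$$
For the last two we use the holomorphic extensions from $[-\ell,\ell]$ provided by the hypothesis and (12). Both $\mathcal M_\mu$ and $\mathbf X^{\rm free}_\mu$ are holomorphic in $\mu$. By the implicit function theorem, the equation
$$\mathbf X=\mathbf X^{\rm free}_\mu+\mathcal K\mathcal M_\mu(\mathbf X)$$
has a unique solution $\mathbf X_\mu=(Z_\mu,U_\mu)$ near $\mathbf X_1$, and this solution is holomorphic in $\mu$.

For real $\mu$ with $\mu\rho\le\ell$, the function $u(\mu^2t,\mu\xi)$ is a Laplace solution for the nonlinearity $\mu^2F(\mu^2t,\cdot)$ and the curve $J(\mu\xi)$. So the pair $(Z(\mu\xi),U(\mu\xi,\mu s))$ solves the same integral equation. It tends to $\mathbf X_1$ in $\mathcal E$ as $\mu\to1$, so it equals $\mathbf X_\mu$ for such $\mu$ near $1$. Thus
$$Z(\mu\rho)=Z_\mu(\rho),\qquad J_0(\mu\rho)=U_\mu(\rho,0).$$
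The right sides are holomorphic near $\mu=1$. So $Z$ and $J_0$ extend holomorphically near $\rho$. So do $J_1=J_0'/Z'$ and $J_2=J_1'/Z'$. ∎

**End of the proof of Theorem C.** Suppose that $\rho<\infty$, that $\varphi$ does not blow up, and that $R>\rho^2/4$. Then $J$ is admissible on $[-\rho,\rho]$. By Lemma 6 and Proposition 8 with $\ell=\rho$, it continues past both endpoints with values in $\mathcal U$. This contradicts the maximality of $\rho$. ∎

**Proof of Theorem D.** Proposition 3 on the circle gives a solution with asymptotic series $\hat u$. For small $t\ge0$ it is the only solution that is continuous with values in $C^3$, by the $L^2$ energy estimate for the difference of two solutions. If $\varphi$ is analytic, Theorem A applies.

Conversely, lift to $\mathbb R$ and solve $Z'=F_q(0,j^2\varphi(Z))^{1/2}$ with $Z(0)=x_0$. Then $Z$ is a diffeomorphism of $\mathbb R$, and $J=j^2\varphi(Z)$ is admissible on every interval $[-\ell,\ell]$. As in Lemma 6, $u(t,Z(\xi))$ is a Laplace solution.

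By the hypothesis and the injectivity of the Laplace transform, $B(\cdot,0)$ and $B_\xi(\cdot,0)$ are analytic on $[0,\infty)$. Proposition 8 shows that $Z$ and $\varphi\circ Z$ are analytic on $(0,\infty)$. Hence $\varphi$ is analytic on $(x_0,\infty)$, and by periodicity everywhere. ∎

## 7. Proof of Theorem E

After shrinking the disc in $t$, we may divide by $a$. The equation becomes
$$u_{zz}-u_t=\tilde a\,tu_t+\tilde bu_z+\tilde cu+\tilde f,\qquad\tilde a=(1/a-1)/t.$$
Here $\tilde a$ is bounded, and $\tilde b,\tilde c,\tilde f$ obey the same bounds as $b,c,f$. The Borel transforms of these coefficients are entire of exponential type in $\tau$.

Let $|z_1|$ and $|\arg\mu|$ be small, with $0<|\mu|<2$. Put
$$U(\xi,s)=(\mathcal V\hat u)(\mu s,\,z_1+\mu\xi).$$
By Lemma 1, this converges when $\mu s$ and $\mu\xi$ are small. By (11) and (13), it satisfies
$$U_{\xi\xi}-U_{ss}=\mathcal LU+h,\qquad|h|\le Ce^{C(\xi^2+s^2)}. \tag{18}$$
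The linear operator $\mathcal L$ and the function $h$ are defined on all of $\mathbb R^2$ and are holomorphic in $(\mu,z_1)$.

We solve (18), in d'Alembert's integral form, for $C^1$ functions even in $s$. For Cauchy data on $s=0$, put $l=1+|\xi|+2|s|$. For Cauchy data on $\xi=0$, put $l=1+2|\xi|+|s|$. In either case set
$$|U|_1=l|U|+|\nabla U|,\qquad\|U\|=\sup e^{-\Lambda l^2}|U|_1.$$
By (13), for $s\ge0$,
$$|\mathcal LU(\xi,s)|\le Cl\Big(|U|_1(\xi,s)+s\int_0^se^{C(s^2-r^2)}|U|_1(\xi,r)\,dr\Big).$$
We have $l(\xi,s)^2-l(\xi,r)^2\ge s^2-r^2\ge s(s-r)$. It follows that $|\mathcal LU|\le Cl\,e^{\Lambda l^2}\|U\|$, with $C$ independent of large $\Lambda$.

Let $W$ solve $W_{\xi\xi}-W_{ss}=\mathcal LU$ with zero data. Its gradient is a combination of integrals of $\mathcal LU$ along the characteristics leading back to the initial line. Along these, $l$ decreases at rate at least $1$. Hence
$$|\nabla W|\le C\Lambda^{-1}e^{\Lambda l^2}\|U\|.$$
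One more integration, using $\int_0^le^{\Lambda x^2}dx\le e^{\Lambda l^2}/(\Lambda l)$, gives the same bound for $l|W|$. So $\|W\|\le\frac12\|U\|$ for $\Lambda$ large.

Therefore both Cauchy problems are solvable when the data and their derivatives are $O(e^{Cl^2})$. The solution is $O(e^{\Lambda l^2})$, and it is holomorphic in $(\mu,z_1)$ if the data are. The same estimate gives uniqueness on each square $|\xi|+|s|\le\text{const}$. So if the data continue those of $\mathcal V\hat u$, then on any such square the solution agrees with the convergent series for small $|\mu|$.

Suppose first that $\varphi$ continues as stated. Use the data $U=\varphi(z_1+\mu\xi)$, $U_s=0$ on $s=0$. As a function of $(\mu,z_1)$, the value $U(0,s)$ continues $(\mathcal V\hat u)(\mu s,z_1)$. Since $s$ is arbitrary, $\mathcal V\hat u$ continues to a sector with a bound $Ce^{C|s|^2}$, uniformly in $z_1$. By the second formula in (12), $\hat u$ is 1-summable near $0$.

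Conversely, suppose $\hat u$ is 1-summable near $0$. By the first formula in (12), $\mathcal V\hat u(\cdot,0)$ and $\mathcal V\hat u_z(\cdot,0)$ continue to some $\Sigma_\varepsilon$ with a bound $Ce^{C|s|^2}$. Use the resulting data on $\xi=0$, with $z_1=0$. As a function of $\mu$, the value $U(\xi,0)$ continues $\varphi(\mu\xi)$, with a bound $Ce^{C\xi^2}$. Since $\xi\in\mathbb R$ is arbitrary, $\varphi$ continues as stated. ∎
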